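\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\X}{\mathcal X}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Kobayashi isometries of compact manifolds]{The Kobayashi distance determines\\ a compact hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be compact hyperbolic K\"ahler surfaces, or coverings of such surfaces, and let $f:M\to N$ be a bijection which preserves the Kobayashi distance. We prove that $f$ is holomorphic or anti-holomorphic, unless the universal coverings are bidiscs and $f$ conjugates one of the two factors. No regularity is assumed of $f$ or of the metrics. In every dimension, we show that a compact hyperbolic manifold with ample canonical bundle has only finitely many Kobayashi isometries, and that it cannot be deformed isometrically.

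The main tool is a Kato inequality, applied to roots of pluricanonical forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Kobayashi distance $d^K_M$ of a hyperbolic complex manifold $M$ is built from the complex structure alone, and it does not change when that structure is conjugated. One would like to know whether the construction can be reversed: is every isometry for this distance holomorphic or anti-holomorphic? Products have to be set aside, because $(z_1,z_2)\mapsto(z_1,\bar z_2)$ is an isometry of the bidisc $\D^2$. Throughout, an \emph{isometry} is a distance-preserving bijection, with no differentiability assumed.

Seshadri and Verma \cite{sv} studied this question for strongly pseudoconvex domains. They proved that an isometry with a $C^1$ extension to the closure is CR or anti-CR on the boundary. The answer is known to be positive for isometries onto the ball \cite{kk}, for strongly and strictly convex domains \cite{gs,an}, and for Teichm\"uller spaces \cite{an}. Up to products, it is also positive for bounded symmetric domains \cite{lw}. Recent work in dimension two covers the symmetrized bidisc, the diamond and certain Lempert manifolds \cite{ed1,ed2,gu}. These results rest on boundary asymptotics, on complex geodesics, or on a formula for the metric.

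None of these tools is available on a general compact hyperbolic manifold, and we know of no earlier result for this class beyond the locally symmetric examples. Our main theorem answers the question for surfaces.

\begin{thm}\label{main}
Let each of $M$ and $N$ be a compact hyperbolic K\"ahler surface, or a covering space of one. Let $f:M\to N$ be an isometry for the Kobayashi distances. Then either
\begin{itemize}
\item[(a)] $f$ is holomorphic or anti-holomorphic, or
\item[(b)] the universal coverings of $M$ and $N$ can be identified biholomorphically with $\D^2$ so that $f$ lifts to $(z_1,z_2)\mapsto(z_1,\bar z_2)$.
\end{itemize}
\end{thm}

Case (b) occurs for products of curves. Outside it, the metric space $(M,d^K_M)$ determines the complex structure up to conjugation. The theorem applies, for instance, to hyperbolic surfaces in $\mathbb P^3$, to Kodaira fibrations, and to every bounded domain in $\C^2$ which covers a compact manifold.

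We deduce Theorem \ref{main} from a statement that covers other intrinsic metrics as well. By a \emph{complex Finsler metric} we mean a continuous function on the tangent bundle whose restriction to each tangent space is a complex norm. Its isometries are those of the associated length distance.

\begin{thm}\label{fin}
Let $X$ and $Y$ be compact complex surfaces of general type, with complex Finsler metrics. Let $f:\tilde X\to\tilde Y$ be an isometry of the lifted metrics on the universal coverings. If $f$ preserves orientation, then it is holomorphic or anti-holomorphic. If $f$ reverses orientation, then $\tilde X$ and $\tilde Y$ are biholomorphic to $\D^2$.
\end{thm}

In particular, let $f$ be a Carath\'eodory isometry between bounded domains in $\C^2$ which are regular coverings of compact surfaces. Then $f$ is holomorphic or anti-holomorphic, unless both domains are covered by $\D^2$. Hyperk\"ahler metrics on tori and K3 surfaces show that the hypothesis of general type cannot simply be dropped.

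We do not know whether Theorem \ref{main} has a full analogue in dimension three or more. We prove the following in all dimensions.

\begin{thm}\label{high}
Give each of the manifolds $X$, $Y$, $X_s$ below its Kobayashi distance.
\begin{itemize}
\item[(i)] If $X$ is compact and hyperbolic with ample canonical bundle, then its isometry group is finite.
\item[(ii)] Let $(X_s)_{s\in S}$ be a holomorphic family of such manifolds over a complex manifold $S$, with injective Kodaira--Spencer map at every point. Then the set of $s$ for which $X_s$ is isometric to a given metric space has no accumulation point in $S$.
\item[(iii)] Let $X$ and $Y$ be compact hyperbolic K\"ahler manifolds of dimension $n\ge2$. Suppose that $Y$ maps holomorphically onto a compact $n$-dimensional K\"ahler manifold whose curvature is strongly negative in the sense of \cite{siu}, such as a ball quotient. Then every isometry $X\to Y$ is holomorphic or anti-holomorphic.
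\end{itemize}
\end{thm}

Part (i) strengthens the classical finiteness of the automorphism group \cite{kob}, and part (ii) is a Torelli-type statement for the Kobayashi distance. According to the recent preprint \cite{qt} (see \cite{oa} for the K\"ahler case), every compact hyperbolic manifold has ample canonical bundle. This makes the K\"ahler and ampleness hypotheses in Theorems \ref{main} and \ref{high} automatic. Our proofs do not use these preprints.

Here is an outline of the argument for surfaces. Following Matveev and Troyanov \cite{mt1,mt2}, we average the Finsler metrics to get Hermitian metrics that $f$ preserves almost everywhere. One Riemannian metric is then compatible with two complex structures. For \emph{smooth} data on a compact surface, the case of equal orientations belongs to the theory of bihermitian structures. There, Apostolov, Gauduchon and Grantcharov \cite{agg} show that two such structures on a surface with even first Betti number agree up to sign, unless the anticanonical bundle has a nonzero section. Their argument differentiates the metric and both complex structures. Our metric is merely continuous, and the second complex structure is merely measurable. Indeed, isometries of continuous metrics need not be differentiable \cite{ch}.

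We work instead with the $m$-th root of a pluricanonical form. Its pull-back by $f$ is multivalued, but closed and self-dual. Its $(1,1)$-part is therefore a $\partial\bar\partial$-closed multiple of the Hermitian form, and this multiple measures the failure of $f$ to be holomorphic or anti-holomorphic. Taking its absolute value removes the monodromy. A Kato inequality shows that the result is again $\partial\bar\partial$-closed. By the Hodge index theorem, there is at most one such form up to scale, whereas different pluricanonical forms give different ones. So they all vanish. On infinite coverings, square integrable forms replace the roots. An orientation-reversing isometry is first pushed down to compact quotients and smoothed, and then a theorem of Kotschick \cite{kot} applies.

\section{Preliminaries}

\subsection{The Kobayashi and Carath\'eodory metrics}
Manifolds are connected unless stated otherwise. We use the following standard facts.

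\begin{itemize}
\item On a complete hyperbolic manifold $M$, the infinitesimal Kobayashi metric is continuous and positive. Let $F^K_M$ be, on each tangent space, the largest norm below it. Then $F_M^K$ is a complex Finsler metric, and its length distance is $d^K_M$. On a covering of $M$, this metric is the lift of $F^K_M$. Compact hyperbolic manifolds and their coverings are complete hyperbolic. See \cite[Chapter 3]{kob}.

\item On a bounded domain, the infinitesimal Carath\'eodory metric $F^C$ is a complex Finsler metric. The Carath\'eodory distance satisfies $d^C(x,y)/F^C(x_0,y-x)\to1$ as $x\ne y$ tend to $x_0$ \cite[Chapter 2]{jp}. So an isometry for $d^C$ preserves lengths of curves, and it is an isometry for the length distance of $F^C$.

\item Let $F$ be a complex Finsler metric. For a real covector $\xi$ at $x$, let $|\xi|^2$ be the mean of $\xi^2$ over the unit ball of $F(x,\cdot)$. The dual inner products form a continuous Riemannian metric $g$. Up to a constant factor, this is the Binet--Legendre metric \cite{mt1}. It is comparable to $F$, with constants depending only on the dimension. Every real-linear isometry between two of the norms preserves $g$. In particular multiplication by $i$ does, so $g$ is Hermitian.
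\end{itemize}

\subsection{Forms of middle degree and surfaces of general type}
Let $V$ be an oriented Euclidean space of dimension $2n$. Let $\alpha$ be an $(n,0)$-form for some orthogonal complex structure which induces the orientation. Decomposing into types gives
\begin{equation}\label{pair}
i^{n^2}\beta\wedge\bar\alpha=\langle\beta,\alpha\rangle\vol
\qquad\text{for every complex $n$-form }\beta .
\end{equation}
Suppose that $n=2$, and let $\gamma$ be the fundamental form of such a complex structure. Then the complex self-dual forms are
\begin{equation}\label{sd}
\Lambda^+\otimes\C=\Lambda^{2,0}\oplus\C\gamma\oplus\Lambda^{0,2}.
\end{equation}

A compact surface of general type is projective, and it satisfies $c_2>0$ and $\chi(\mathcal O)>0$ \cite[Chapter VII]{bhpv}. Every compact hyperbolic K\"ahler surface is of general type. Indeed, by the Enriques--Kodaira classification, any other K\"ahler surface contains a rational or an elliptic curve, or is finitely covered by a torus or a K3 surface. A K3 surface is not hyperbolic, since it is a limit of Kummer surfaces and hyperbolicity is an open condition \cite{br}.

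We need one result from Seiberg--Witten theory; see also \cite{leu}.

\begin{thm}[Kotschick {\cite[Theorem 1]{kot}}]\label{kots}
Let $X$ be a compact complex surface. Suppose that the underlying smooth manifold has a complex structure inducing the opposite orientation. Then $X$ is geometrically ruled, or $c_1^2(X)=c_2(X)=0$, or the universal covering of $X$ is $\D^2$.
\end{thm}

\subsection{Notation}\hfill

$\circ$ \ $F_M$ is the given complex Finsler metric on $M$, $g_M$ is its average, and $\gamma=\gamma_M$ is the fundamental form of $g_M$. Pointwise norms of forms refer to $g_M$ unless another metric is named.

$\circ$ \ $\theta^{p,q}$ is the part of type $(p,q)$ of a form $\theta$.

$\circ$ \ Derivatives of non-smooth forms are taken in the sense of currents. For a real $(1,1)$-form $T$ on a surface, $\ddb T\ge0$ means that $\int T\wedge\ddb\varphi\ge0$ for all test functions $\varphi\ge 0$.

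$\circ$ \ $C$ and $c$ are positive constants whose values may vary.

\subsection{The derivative of an isometry}
The first lemma is a slight variant of an argument in \cite[Section 3]{mt2}.

\begin{lem}\label{blow}
Let $f:M\to N$ be an isometry of complex Finsler metrics. Then $f$ is locally bi-Lipschitz. Let $x_j\to x$ and $\delta_j\to0^+$, and fix charts at $x$ and $f(x)$. Then a subsequence of the maps
$$v\longmapsto \delta_j^{-1}\big(f(x_j+\delta_jv)-f(x_j)\big)$$
converges locally uniformly to a real-linear isometry of $(T_xM,F_M)$ onto $(T_{f(x)}N,F_N)$. In particular, $f^*g_N=g_M$ wherever $f$ is differentiable, and hence almost everywhere.
\end{lem}

\begin{proof}
By continuity of $F_M$ and the triangle inequality for the norm $F_M(x,\cdot)$, the ratio $d_M(y,y')/F_M(x,y'-y)$ tends to $1$ as $y\ne y'$ tend to $x$. The same holds on $N$. Hence $f$ is locally bi-Lipschitz, and the rescaled maps subconverge to a distance-preserving map of normed spaces which fixes $0$. The rescaled inverses subconverge to its inverse. So the limit is linear, by the Mazur--Ulam theorem. The last assertion follows by taking $x_j=x$ and using Rademacher's theorem.
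\end{proof}

Recall that pull-back by a Lipschitz map commutes with $d$. Recall also that a locally bi-Lipschitz homeomorphism has positive Jacobian almost everywhere if it preserves orientation. The next lemma uses a familiar smoothing procedure; compare \cite{kar}.

\begin{lem}\label{smooth}
An isometry $f:M\to N$ of complex Finsler metrics on compact manifolds is homotopic to a diffeomorphism.
\end{lem}

\begin{proof}
Embed $N$ smoothly in some $\R^q$, and let $\pi$ be the retraction of a tubular neighbourhood onto $N$. Fix a smooth Riemannian metric on $M$ and a smooth radial bump function $\chi$ of integral $1$. For small $\delta$, put
$$f_\delta(y)=\int_{T_yM}\chi(v)\,f(\exp_y\delta v)\,dv\in\R^q .$$
The substitution $y'=\exp_y\delta v$ writes $f_\delta$ as the integral of $f$ against a smooth kernel. So $f_\delta$ is smooth, and $f_\delta\to f$ uniformly.

Suppose that $d(\pi\circ f_{\delta_j})$ is singular at $x_j$, where $\delta_j\to0$ and $x_j\to x$. Rescale the source about $x_j$, and the target about $f(x_j)$, by $1/\delta_j$. The rescaled kernels converge in $C^1$ to the kernel of convolution with $\chi$ on $T_xM$. By Lemma \ref{blow}, the rescaled maps $f$ subconverge to a linear isomorphism $A:T_xM\to T_{f(x)}N$. Hence the rescaled maps $f_{\delta_j}$ subconverge in $C^1_{\rm loc}$ to $\chi*A=A$. Thus $d(\pi\circ f_{\delta_j})_{x_j}$ subconverges to $A$, a contradiction.

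For small $\delta$, the map $\pi\circ f_\delta$ is therefore a covering homotopic to $f$. It induces an isomorphism of fundamental groups, so it is a diffeomorphism.
\end{proof}

We can now turn holomorphicity into the vanishing of a single function.

\begin{lem}\label{crit}
Let $f:M\to N$ be an orientation-preserving isometry of complex Finsler metrics on surfaces. Let $E\subset M$ be the set of points where $df$ exists and is neither complex linear nor conjugate linear.
\begin{itemize}
\item[(i)] Let $\Omega$ be a holomorphic $2$-form on an open set $U\subset N$. Then on $f^{-1}(U)$,
$$(f^*\Omega)^{1,1}=v\gamma,\qquad |v|\le|\Omega|\circ f,\qquad \ddb(v\gamma)=0 ,$$
for a measurable complex function $v$. At a point where $df$ exists and $\Omega\circ f\neq0$, we have $v\ne0$ if and only if the point lies in $E$.
\item[(ii)] If $E$ has measure zero, then $f$ is holomorphic or anti-holomorphic.
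\end{itemize}
\end{lem}

\begin{proof}
(i) Put $\theta=f^*\Omega$. Where $df$ exists, it is an orientation-preserving isometry from $g_M$ to $g_N$. So $\theta$ is self-dual and $|\theta|=|\Omega|\circ f$. By (\ref{sd}), $\theta^{1,1}=v\gamma$ with $|v|\le|\theta|$. The equation $d\theta=0$ gives
\begin{equation}\label{closed}
\bar\partial\theta^{2,0}+\partial\theta^{1,1}=0,\qquad
\partial\theta^{0,2}+\bar\partial\theta^{1,1}=0 .
\end{equation}
Applying $\bar\partial$ to the first equation gives $\ddb\theta^{1,1}=0$.

Consider a point where $df$ exists and $\theta\ne0$. If the point is not in $E$, then clearly $v=0$. Conversely, suppose that $v=0$. Then $0=\theta\wedge\theta=2\,\theta^{2,0}\wedge\theta^{0,2}$, so $\theta$ has pure type $(2,0)$ or $(0,2)$. Its kernel in $TM\otimes\C$ is $df^{-1}(T^{0,1}N)$, and this must then be $T^{0,1}M$ or $T^{1,0}M$. So the point is not in $E$.

(ii) Take $\Omega=dw_1\wedge dw_2$ in a coordinate ball $U$. By (i) and (\ref{closed}), the form $\theta^{2,0}$ is holomorphic and $\theta^{0,2}$ is anti-holomorphic on the connected set $f^{-1}(U)$. Their product is zero, so one of them vanishes identically. Thus $df$ is complex linear almost everywhere on $f^{-1}(U)$, or conjugate linear almost everywhere there. Since $f$ is locally Lipschitz, Weyl's lemma shows that it is holomorphic or anti-holomorphic on $f^{-1}(U)$. The alternative is locally constant, and $M$ is connected.
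\end{proof}

\section{A Hodge index argument for continuous metrics}

We begin with a version of Kato's inequality \cite{kato} in which the coefficients are only continuous.

\begin{lem}\label{kato}
Let $\gamma$ be a continuous positive $(1,1)$-form on a complex surface. Let $v$ be a complex function in $L^2_{\rm loc}$ with $\ddb(v\gamma)=0$. Then $\ddb(|v|\gamma)\ge0$.
\end{lem}

\begin{proof}
The claim is local. In coordinates, write $\gamma\wedge\ddb\varphi=(L\varphi)\,d\lambda$, where $d\lambda$ is Lebesgue measure. Here $L$ is a real elliptic operator with continuous coefficients and only second order terms. After a linear change of coordinates, $L$ is a multiple of the Laplacian at the origin. Work on a small ball $B$ about the origin, and choose real operators $L_k$ of the same form whose coefficients are smooth and converge uniformly to those of $L$. For the Laplacian, integration by parts bounds $\|D^2\varphi\|_2$. Since $L_k$ is close to a multiple of the Laplacian, we get
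$$\|D^2\varphi\|_2\le C\|L_k\varphi\|_2,\qquad \varphi\in C_c^\infty(B),$$
with $C$ independent of $k$. By hypothesis, $\int vL\varphi\,d\lambda=0$. Hence
$$\Big|\int vL_k\varphi\,d\lambda\Big|=\Big|\int v(L_k-L)\varphi\,d\lambda\Big|\le\ep_k\|L_k\varphi\|_2,\qquad\ep_k\to0 .$$
Let $v_k$ be the orthogonal projection of $v$ onto the orthogonal complement of $L_k(C_c^\infty(B))$ in $L^2(B)$. The last inequality says that $\|v-v_k\|_2\le\ep_k$. Moreover $L_k^*v_k=0$, so $v_k$ is smooth.

The formal adjoint $L_k^*$ has real smooth coefficients. Let $c_k$ be its coefficient of order zero. For $\delta>0$, put $u=(|v_k|^2+\delta^2)^{1/2}$. This is a convex function of $v_k\in\R^2$, so the chain rule gives
$$L_k^*u-c_ku\ \ge\ \frac{\operatorname{Re}\big(\bar v_k(L_k^*v_k-c_kv_k)\big)}{u}=-\frac{c_k|v_k|^2}{u}.$$
Therefore $L_k^*u\ge c_k\delta^2/u\ge-|c_k|\delta$. Letting $\delta\to0$ gives $\int|v_k|L_k\varphi\,d\lambda\ge0$ for every test function $\varphi\ge0$. Now let $k\to\infty$.
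\end{proof}

The next lemma is the Hodge index theorem for $\partial\bar\partial$-closed forms. For compact surfaces, compare \cite{bu}.

\begin{lem}\label{index}
Let $(M,\omega)$ be a complete K\"ahler surface. Let $T$ be a real $(1,1)$-form, square integrable for $\omega$, with $\ddb T=0$. If $M$ has finite volume, assume also that $\int T\wedge\omega=0$. Then $\int T\wedge T\le0$.
\end{lem}

\begin{proof}
For a real $(1,1)$-form $S$, define $\tau(S)$ by $S\wedge\omega=\tau(S)\omega^2$. If $\lambda_1,\lambda_2$ are the eigenvalues of $S$, then $\tau(S)=(\lambda_1+\lambda_2)/2$ and
$$S\wedge S=\lambda_1\lambda_2\,\omega^2\le\tau(S)^2\omega^2 .$$
The operator $\varphi\mapsto\tau(\ddb\varphi)$ is a multiple of the Laplacian. Square integrable harmonic functions on a complete manifold are constant, so $\tau(T)$ is orthogonal to all of them. Hence there are real $\varphi_j\in C_c^\infty(M)$ such that $T_j=T-\ddb\varphi_j$ satisfies $\tau(T_j)\to0$ in $L^2$. Both $\int T\wedge\ddb\varphi_j$ and $\int(\ddb\varphi_j)^2$ vanish. Thus
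$$\int T\wedge T=\int T_j\wedge T_j\le\int\tau(T_j)^2\omega^2\longrightarrow0 .\qedhere$$
\end{proof}

We apply the two lemmas to orientation-preserving isometries, starting with the compact case.

\begin{prop}\label{cpt}
Let $M$ and $N$ be compact surfaces with complex Finsler metrics. Suppose that $M$ is K\"ahler and that $N$ is of general type. Then every orientation-preserving isometry $f:M\to N$ is holomorphic or anti-holomorphic.
\end{prop}

\begin{proof}
Choose $m\ge1$ for which $H^0(N,K_N^{\otimes m})$ has dimension at least two.

\emph{Step 1: each nonzero $\sigma\in H^0(N,K_N^{\otimes m})$ gives a $\partial\bar\partial$-closed form on $M$.}
Let $Z$ be the zero set of $\sigma$, and put $Z'=f^{-1}(Z)$. Near any point outside $Z$, there is a holomorphic $2$-form $\Omega$ with $\Omega^{\otimes m}=\sigma$. It is unique up to a root of unity. Let $v$ be the function attached to $\Omega$ by Lemma \ref{crit}. Then
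$$T_\sigma=|v|\,\gamma$$
is a well-defined bounded form on $M\setminus Z'$. By Lemma \ref{kato}, it satisfies $\ddb T_\sigma\ge0$ there.

The $r$-neighbourhood of the curve $Z$ has volume $O(r^2)$, and $|\sigma|\le C\dist(\cdot,Z)$. Since $f$ is bi-Lipschitz, the $r$-neighbourhood of $Z'$ also has volume $O(r^2)$, and
\begin{equation}\label{decay}
|v|\le C\dist(\cdot,Z')^{1/m}.
\end{equation}
In particular, $Z'$ is a null set. Mollify the indicator function of $\{\dist(\cdot,Z')>2r\}$ at a scale comparable to $r$. This gives a smooth function $\chi_r$ with values in $[0,1]$, which vanishes near $Z'$ and equals $1$ where $\dist(\cdot,Z')\ge3r$. Its $C^2$ norm is $O(r^{-2})$. For a smooth $\varphi\ge0$ on $M$, the estimate (\ref{decay}) gives
$$0\le\int T_\sigma\wedge\ddb(\chi_r\varphi)=\int T_\sigma\wedge\ddb\varphi+O\big(r^{1/m}\cdot r^{-2}\cdot r^2\big).$$
So $\int T_\sigma\wedge\ddb\varphi\ge0$. Now let $\psi$ be any smooth real function on $M$, and apply this to $\varphi=\max|\psi|\pm\psi$. We conclude that $\ddb T_\sigma=0$ on all of $M$.

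\emph{Step 2: comparing two of these forms.}
Suppose that the set $E$ of Lemma \ref{crit} has positive measure. Take linearly independent sections $\sigma_1,\sigma_2$, and write $T_{\sigma_j}=|v_j|\gamma$. Both $|v_1|$ and $|v_2|$ are positive almost everywhere on $E$. Locally, the roots of $\sigma_1$ and $\sigma_2$ differ by a scalar factor, so
\begin{equation}\label{ratio}
|v_1|=\big(|\sigma_1/\sigma_2|^{1/m}\circ f\big)\,|v_2|\qquad\text{almost everywhere.}
\end{equation}
Let $\omega$ be a K\"ahler form on $M$. Choose $\lambda>0$ so that $T=T_{\sigma_1}-\lambda T_{\sigma_2}$ satisfies $\int T\wedge\omega=0$. By Step 1 and Lemma \ref{index},
$$\int(|v_1|-\lambda|v_2|)^2\,\gamma^2=\int T\wedge T\le0 .$$
Hence $|v_1|=\lambda|v_2|$ almost everywhere. By (\ref{ratio}), we get $|\sigma_1/\sigma_2|=\lambda^m$ almost everywhere on $f(E)$, which has positive measure. This is impossible, since $\sigma_1/\sigma_2$ is a nonconstant meromorphic function. So $E$ is a null set, and Lemma \ref{crit}(ii) finishes the proof.
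\end{proof}

\begin{prop}\label{open}
Let $M$ and $N$ be surfaces with complex Finsler metrics. Suppose that $F_M$ is uniformly comparable to a complete K\"ahler metric $\omega$ of infinite volume. Suppose also that $N$ has a holomorphic $2$-form $\Omega\not\equiv0$ with $\int\Omega\wedge\bar\Omega<\infty$. Then every orientation-preserving isometry $f:M\to N$ is holomorphic or anti-holomorphic.
\end{prop}

\begin{proof}
Write $(f^*\Omega)^{1,1}=v\gamma$. By Lemma \ref{crit} and (\ref{pair}),
$$\int_M|v|^2\vol_{g_M}\le\int_N|\Omega|^2\vol_{g_N}=\int_N\Omega\wedge\bar\Omega<\infty.$$
Since $\gamma$ and $\omega$ are comparable, $v\gamma$ is square integrable for $\omega$. Its real and imaginary parts are $\partial\bar\partial$-closed. Applying Lemma \ref{index} to each of them gives $\int|v|^2\gamma^2\le0$, so $v=0$ almost everywhere. As $\Omega$ vanishes only on a null set, $E$ is a null set. Now use Lemma \ref{crit}(ii).
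\end{proof}

\section{The isometry is holomorphic/anti-holomorphic}

We first prove Theorem \ref{fin}, and then specialize it to the Kobayashi metric.

\begin{proof}[Proof of Theorem \ref{fin}]
Suppose that $f$ preserves orientation. If $\tilde X$ is compact, then so is $\tilde Y$. Both are then of general type, and Proposition \ref{cpt} applies.

Suppose instead that both coverings are infinite. A K\"ahler metric on $X$ lifts to a complete metric of infinite volume on $\tilde X$, comparable to the lifted Finsler metric. Let $h^q$ be the von Neumann dimension of the space of square integrable harmonic $(0,q)$-forms on $\tilde Y$, for a lifted K\"ahler metric. Atiyah's index theorem for coverings \cite{at} gives
$$h^0-h^1+h^2=\chi(\mathcal O_Y)>0 .$$
Since $\tilde Y$ is complete with infinite volume, $h^0=0$. So $h^2>0$. The conjugate of a nonzero square integrable harmonic $(0,2)$-form is a holomorphic form as in Proposition \ref{open}. This proves the first assertion.

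Now suppose that $f$ reverses orientation. Let $\Gamma$ be the deck group of $\tilde Y\to Y$. For $a\in\Gamma$, the map $f^{-1}\circ a\circ f$ is an orientation-preserving isometry of $\tilde X$. By the first assertion, it is holomorphic or anti-holomorphic. The elements $a$ for which it is holomorphic form a subgroup $\Gamma_0$ of index at most two.

The group $f^{-1}\Gamma_0f$ acts on $\tilde X$ freely, properly discontinuously and cocompactly. It acts by biholomorphisms, which preserve the Finsler metric by Lemma \ref{blow}. Hence
$$X'=\tilde X/f^{-1}\Gamma_0f\qquad\text{and}\qquad Y'=\tilde Y/\Gamma_0$$
are compact complex surfaces with complex Finsler metrics, and $f$ descends to an orientation-reversing isometry $X'\to Y'$. By Lemma \ref{smooth}, there is an orientation-reversing diffeomorphism between them. So Theorem \ref{kots} applies to both.

The surface $Y'$ is a finite unramified covering of $Y$, so it is of general type. It is not ruled, and $c_2(Y')>0$. Therefore $\tilde Y\cong\D^2$. It follows that $X'$ is aspherical, hence not geometrically ruled. Also $c_2(X')=c_2(Y')>0$, because $c_2$ is the Euler characteristic. Therefore $\tilde X\cong\D^2$ as well.
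\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ and $N$ cover the compact hyperbolic K\"ahler surfaces $X$ and $Y$, which are of general type. A lift $\tilde f:\tilde X\to\tilde Y$ of $f$ is a homeomorphism and a local isometry of length spaces. So it is an isometry for the lifts of $F^K_X$ and $F^K_Y$. If it preserves orientation, then Theorem \ref{fin} gives (a).

Otherwise, Theorem \ref{fin} lets us identify $\tilde X$ and $\tilde Y$ with $\D^2$. The Kobayashi distance of $\D^2$ is the maximum of the Poincar\'e distances of the factors. So $\kappa(z_1,z_2)=(z_1,\bar z_2)$ is an orientation-reversing isometry. By Theorem \ref{fin} again, $\tilde f\circ\kappa$ is holomorphic or anti-holomorphic. Hence $\tilde f$ equals $a(z_1,\bar z_2)$ or $a(\bar z_1,z_2)$ for some automorphism $a$ of $\D^2$. Absorbing $a$ into the identification of $\tilde Y$, and interchanging the factors if necessary, gives (b).
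\end{proof}

The statement about the Carath\'eodory distance in Section 1 follows in the same way. If a bounded domain is a regular covering of a compact surface, then its Bergman and Carath\'eodory metrics descend to the quotient. The quotient is thus a hyperbolic K\"ahler surface with a complex Finsler metric, and Theorem \ref{fin} applies.

\section{Rigidity in higher dimensions}

We prove Theorem \ref{high} in this section. Let $\X\to S$ be a proper holomorphic submersion of complex manifolds, whose fibres $X_s$ have dimension $n$ and ample canonical bundle. Assume that the Kodaira--Spencer map is injective at every point. The base may be a single point. Distances in $\X$ refer to a fixed smooth Hermitian metric.

In coordinates $x=(s,z)$ adapted to the submersion, a family of volume forms on the fibres is written as
$$\rho_s=e^{\phi(x)}\,i^{n^2}dz\wedge d\bar z,\qquad dz=dz_1\wedge\dots\wedge dz_n .$$
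The form $\ddb\phi$ is globally defined on $\X$. Schumacher \cite[Main Theorem]{sch} proved that it is strictly positive when the $\rho_s$ are the volume forms of the K\"ahler--Einstein metrics with Ricci constant $-1$. Their total mass is a Chern number up to a universal factor, so we may normalize it to be $1$ for all $s$ near a given point.

The following proposition combines this fact with Calabi's diastasis \cite{cal}. The argument is a calibration inequality, similar in spirit to that of \cite{kmw}.

\begin{prop}\label{loc}
Each $s_0\in S$ has a neighbourhood $U$, and there is an $\ep>0$, with the following property. Let $s,t\in U$, and let $f:X_s\to X_t$ be an isometry of complex Finsler metrics with $\dist(f(x),x)<\ep$ for all $x\in X_s$. Then $s=t$ and $f$ is the identity.
\end{prop}

\begin{proof}
\emph{Step 1: a closed form near the diagonal.}
By the Grauert--Morrey embedding theorem, $\X$ has a real-analytic Riemannian metric, and smooth functions on $\X$ can be approximated by real-analytic ones. So we can choose a real-analytic family $\rho_s$ which is $C^2$-close to the normalized K\"ahler--Einstein family near $X_{s_0}$. Then $V(s)=\int_{X_s}\rho_s$ is $C^2$-close to $1$. We may therefore assume that $\phi-\log V$ is strictly plurisubharmonic near $X_{s_0}$.

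For $y=(t,w)$ near $x=(s,z)$, let $\Phi(y,x)$ be the function that is holomorphic in $y$, anti-holomorphic in $x$, and equal to $\phi$ on the diagonal. Put
$$B=e^{\Phi(y,x)}\,i^{n^2}dw\wedge d\bar z .$$
These extensions are unique, so the local expressions fit together. They define a relative form on a neighbourhood $W$ in $\X\times\X$ of the diagonal of $X_{s_0}$. On $W\cap(X_t\times X_s)$, the form $B$ is holomorphic of top degree once the complex structure of the second factor is conjugated. In particular it is closed there.

Choose a smooth trivialization $\tau_s:X_{s_0}\to X_s$ of the family, with $\tau_{s_0}$ the identity. For $s,t$ in a small coordinate ball $U$ about $s_0$, the cycle
$$C_{t,s}=\{(\tau_tx,\tau_sx):x\in X_{s_0}\}$$
lies in $W$. Let $P(t,s)=\int_{C_{t,s}}B$, so that $P(s,s)=V(s)$.

Let $dt$ and $ds$ denote the coordinate forms of top holomorphic degree on the two copies of $U$. Then $B\wedge dt\wedge d\bar s$ is a well-defined closed form on $W$, again because it is holomorphic of top degree for the conjugated structure. Its integral along the fibres $C_{t,s}$ is $\pm P\,dt\wedge d\bar s$, which is therefore closed. So $P$ is holomorphic in $t$ and anti-holomorphic in $s$.

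Shrink $U$, and replace $\rho_s$, $\phi$, $\Phi$ and $B$ by $\rho_s/V$, $\phi-\log V$, $\Phi-\log P$ and $B/P$. We now have
\begin{equation}\label{norm}
\int_{X_s}\rho_s=1,\qquad\int_{C_{t,s}}B=1,\qquad\ddb\phi>0 .
\end{equation}
The diastasis
$$D(y,x)=\phi(y)+\phi(x)-2\operatorname{Re}\Phi(y,x)$$
does not depend on the coordinates. It equals the Levi form of $\phi$ evaluated on $y-x$, up to $O(|y-x|^3)$. After shrinking $W$, and then $U$, we have $D(y,x)>0$ for all $(y,x)\in W$ with $y\neq x$.

\emph{Step 2: integration over the graph.}
Take $U$ and $\ep$ small. Join $f(x)$ to $\tau_t\tau_s^{-1}x$ by the short geodesic in $X_t$. This gives a Lipschitz homotopy in $W\cap(X_t\times X_s)$ from the graph of $f$ to $C_{t,s}$. By Stokes' theorem and (\ref{norm}), the integral of $B$ over the graph is $1$.

At almost every $x$, the map $df_x$ is an isometry of the averaged metrics. So (\ref{pair}) gives
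$$|f^*dw\wedge d\bar z|\le|f^*dw|\,|dz|\vol,$$
$$\rho_s=e^{\phi(x)}|dz|^2\vol,\qquad |f^*\rho_t|=e^{\phi(f(x))}|f^*dw|^2\vol .$$
By the Cauchy--Schwarz inequality,
\begin{align*}
1&\le\int_{X_s}e^{-D(f(x),x)/2}\big(\rho_s\,|f^*\rho_t|\big)^{1/2}\\
&\le\Big(\int_{X_s}e^{-D(f(x),x)}\rho_s\Big)^{1/2}\Big(\int_{X_t}\rho_t\Big)^{1/2}\le1 .
\end{align*}
Equality forces $D(f(x),x)=0$, and hence $f(x)=x$, for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
(i) The isometry group of a compact metric space is compact in the topology of uniform convergence. By Proposition \ref{loc}, with $S$ a point, the identity is isolated in it. So the group is finite.

(ii) Suppose that distinct points $s_j$ converge to $s_0\in S$, and that $f_j:Q\to X_{s_j}$ are isometries from a fixed metric space $Q$. For $s$ near $s_0$, we have $F^K_{X_s}(v)\ge c|v|$ with $c$ independent of $s$. Otherwise Brody's reparametrization lemma \cite{br} would produce a nonconstant entire curve in $X_{s_0}$. So the $f_j$ are uniformly Lipschitz as maps from the compact space $Q$ into a compact subset of $\X$. After passing to a subsequence, they converge uniformly. For large $j\ne k$, the isometry $f_k\circ f_j^{-1}$ then moves every point by less than $\ep$. Proposition \ref{loc} gives $s_j=s_k$, a contradiction.

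(iii) Let $f:X\to Y$ be an isometry, and let $p:Y\to Z$ be the given map onto a strongly negatively curved manifold. The sectional curvature of $Z$ is negative. By the Eells--Sampson theorem, $p\circ f$ is homotopic to a harmonic map $q$. Its degree is nonzero, so $dq$ has real rank $2n\ge4$ somewhere. Siu's theorem \cite[Theorem 1]{siu} says that a harmonic map of rank at least $4$ at some point, from a compact K\"ahler manifold to a strongly negatively curved one, is holomorphic or anti-holomorphic. After conjugating the complex structure of $X$ if necessary, we may assume that $q$ is holomorphic. Then $p$ and $q$ have positive degree, so $f$ preserves orientation.

By Gromov's theorem \cite{gr}, the universal covering of a compact negatively curved K\"ahler $n$-manifold carries a nonzero square integrable holomorphic $n$-form. Let $\Omega$ be such a form on $\tilde Z$. Let $\hat X\to X$ be the pull-back of $\tilde Z\to Z$ by $q$. It is a possibly disconnected covering with group $\Gamma=\pi_1(Z)$. A Lipschitz homotopy from $q$ to $p\circ f$ lifts to a $\Gamma$-equivariant Lipschitz homotopy $H_u:\hat X\to\tilde Z$, $0\le u\le1$. Put $\theta_j=H_j^*\Omega$ for $j=0,1$. These forms are closed, and the homotopy formula gives $\theta_1-\theta_0=d\eta$, where $\eta$ is the integral of $H^*\Omega$ over the interval.

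Let $A\subset\hat X$ be a compact set whose translates cover $\hat X$, and let $A'=\bigcup_uH_u(A)$. For $a\in\Gamma$, the forms $\theta_0$, $\theta_1$ and $\eta$ are bounded on $aA$ by $C\sup_{aA'}|\Omega|$. The mean value inequality for holomorphic functions gives
$$\sum_{a\in\Gamma}\sup_{aA'}|\Omega|^2\le C\|\Omega\|_2^2 .$$
So all three forms are square integrable. Integrating by parts against cut-off functions whose gradients tend uniformly to zero, we obtain
$$\int_{\hat X}(\theta_1-\theta_0)\wedge\bar\theta_j=0,\qquad j=0,1 .$$

The form $\theta_0$ has type $(n,0)$. Locally, $\theta_1$ is the pull-back by $f$ of a holomorphic $n$-form on $Y$. So almost everywhere it has type $(n,0)$ for a $g_X$-orthogonal complex structure which induces the orientation. By (\ref{pair}), the difference $\theta_1-\theta_0$ is therefore orthogonal in $L^2(g_X)$ to both $\theta_0$ and $\theta_1$. Hence $\theta_1=\theta_0$.

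Since $p$ is generically a local biholomorphism, $\theta_1\ne0$ almost everywhere. Comparing the kernels of $\theta_0$ and $\theta_1$, as in Lemma \ref{crit}, shows that $df$ is complex linear almost everywhere. So $f$ is holomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} S. M. Antonakoudis, \emph{Isometric disks are holomorphic}, Invent. Math. 207 (2017), 1289--1299.

\bibitem{agg} V. Apostolov, P. Gauduchon and G. Grantcharov, \emph{Bihermitian structures on complex surfaces}, Proc. London Math. Soc. 79 (1999), 414--428; corrigendum, 92 (2006), 200--202.

\bibitem{at} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.

\bibitem{bhpv} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{br} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. 235 (1978), 213--219.

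\bibitem{bu} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999), 287--302.

\bibitem{cal} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem{ch} E. Calabi and P. Hartman, \emph{On the smoothness of isometries}, Duke Math. J. 37 (1970), 741--750.

\bibitem{ed1} A. Edigarian, \emph{Isometries of the diamond}, arXiv:2608.08364.

\bibitem{ed2} A. Edigarian, \emph{Isometries in the symmetrized bidisc, II}, arXiv:2608.08461.

\bibitem{gs} H. Gaussier and H. Seshadri, \emph{Totally geodesic discs in strongly convex domains}, Math. Z. 274 (2013), 185--197.

\bibitem{gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

\bibitem{gu} N. Gupta, \emph{On the Kobayashi isometries of a class of 2-dimensional Lempert manifolds}, arXiv:2609.04251.

\bibitem{jp} M. Jarnicki and P. Pflug, \emph{Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, 2013.

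\bibitem{kar} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem{kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{kk} K.-T. Kim and S. G. Krantz, \emph{A Kobayashi metric version of Bun Wong's theorem}, arXiv:0803.2479.

\bibitem{kmw} Y.-H. Kim, R. J. McCann and M. Warren, \emph{Pseudo-Riemannian geometry calibrates optimal transportation}, Math. Res. Lett. 17 (2010), 1183--1197.

\bibitem{kob} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.

\bibitem{kot} D. Kotschick, \emph{Orientations and geometrisations of compact complex surfaces}, Bull. London Math. Soc. 29 (1997), 145--149.

\bibitem{lw} B. Lemmens and C. Walsh, \emph{Carath\'eodory distance-preserving maps between bounded symmetric domains}, arXiv:2507.08639.

\bibitem{leu} N. C. Leung, \emph{Seiberg--Witten invariants and uniformizations}, Math. Ann. 306 (1996), 31--46.

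\bibitem{mt1} V. S. Matveev and M. Troyanov, \emph{The Binet--Legendre metric in Finsler geometry}, Geom. Topol. 16 (2012), 2135--2170.

\bibitem{mt2} V. S. Matveev and M. Troyanov, \emph{The Myers--Steenrod theorem for Finsler manifolds of low regularity}, arXiv:1605.03850.

\bibitem{oa} OpenAI, \emph{Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, 2026, github.com/openai/math.

\bibitem{qt} X. Qin and Y. Tian, \emph{Hyperbolicity, canonical ampleness, and compact complex spaces of general type}, arXiv:2611.41453.

\bibitem{sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012), 1--56.

\bibitem{sv} H. Seshadri and K. Verma, \emph{On isometries of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 5 (2006), 393--417. Preprint version: \emph{On the holomorphicity of isometries of intrinsic metrics in complex analysis}, arXiv:math/0505284.

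\bibitem{siu} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. 112 (1980), 73--111.

\end{thebibliography}
\end{document}
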